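\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[The Gumbel law for reactive paths]{A short proof of the Gumbel law for one-dimensional reactive paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C\'erou, Guyader, Leli\`evre and Malrieu showed that, at low temperature, the time needed by a one-dimensional reactive path to cross a non-degenerate barrier follows a shifted Gumbel law. We give an elementary proof of this theorem for a general potential. The diffusion is written as the sum of a stationary process and of a gap that solves an ordinary differential equation. Conditioning on the crossing then amounts to requiring that the initial gap be positive. This gap is asymptotically exponential, and minus its logarithm is the Gumbel variable.
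\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation and earlier proofs}

Consider the overdamped Langevin dynamics
\begin{equation}\label{eq:X}
dX_t=-V'(X_t)\,dt+\sqrt{2\eps}\,d\beta_t,
\end{equation}
where $V$ is a double-well potential on $\dR$, $\beta$ is a standard Brownian motion and $\eps>0$ is the temperature. For small $\eps$, the particle waits an exponentially long time before changing wells. The crossing itself, called the \emph{reactive path}, lasts only a time of order $\log(1/\eps)$. Following the simulations of~\cite{CGLP}, C\'erou, Guyader, Leli\`evre and Malrieu~\cite{CGLM} proved that this time has Gumbel fluctuations. Day~\cite{D90} had found a Gumbel limit for paths that are stopped at the top of the barrier.

The proof in~\cite{CGLM} first treats a quadratic potential, by expressing a Laplace transform through parabolic cylinder functions. For a general potential, the path is cut into three pieces at points depending on $\eps$. The central piece is compared with the quadratic case by means of Doob's $h$-transform, a delicate estimate on the difference of two singular drifts, and an approximation theorem from~\cite{D92} based on Girsanov's formula. Bakhtin~\cite{B13,B15} later explained the Gumbel variable as minus the logarithm of an overshoot, and gave a probabilistic proof. That proof uses the explicit solution of~\eqref{eq:X} and covers quadratic potentials only. These works are surveyed in~\cite{Ber}.

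The proof below treats a general potential directly and the path in one piece. It needs no Laplace transform, special function, $h$-transform or Girsanov formula, and no comparison with the quadratic case. From the theory of diffusions it uses only the formula for exit probabilities and the reversibility of a gradient diffusion.

\subsection{The setting and the statements}

We work under the hypothesis of~\cite{CGLM}.

\begin{as}\label{as:V}
The function $V$ is smooth, and its only local minima are $x^*<0$ and $y^*>0$. It satisfies $V'>0$ on $(x^*,0)$, $V'<0$ on $(0,y^*)$, and
\[
V(0)=V'(0)=0,\qquad V''(0)=-\alpha<0.
\]
\end{as}

Fix $x^*<A<x<0<B<y^*$ and let $T_c=\inf\{t\ge0: X_t=c\}$. The length of the reactive path, denoted by $T_{x\to B}$, is a random variable distributed as $T_B$ under $\dP_x(\,\cdot\mid T_B<T_A)$.

\begin{defi}
A random variable $G$ is \emph{standard Gumbel} if $\dP(G\le t)=\exp(-e^{-t})$ for all $t\in\dR$. Equivalently, $G=-\log E$, where $E$ is exponential with mean $1$.
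\end{defi}

\begin{thm}[{\cite[Theorem 1.4]{CGLM}}]\label{th:main}
Let Assumption~\ref{as:V} hold. Whenever $x^*<A<x<0<B<y^*$,
\begin{equation}\label{eq:main}
T_{x\to B}+\frac1\alpha\log\eps\xrightarrow[\eps\to0]{\cL}
\frac1\alpha\Bigl(\log(|x|B)+F(x)+F(B)+\log\alpha+G\Bigr),
\end{equation}
with $G$ standard Gumbel and
\[
F(s)=\int_s^0\Bigl(\frac{\alpha}{V'(t)}+\frac1t\Bigr)\,dt .
\]
\end{thm}

The integrand in $F$ is bounded near $0$, since $V'(t)=-\alpha t+O(t^2)$.

\begin{rem}[The sign of $\log\alpha$]
The June 2012 preprint of~\cite{CGLM} has $-\log\alpha$ in~\eqref{eq:main}. This is a slip in the rescaling that ends the proof of its Theorem~3.3, where positions are divided by $\sqrt\alpha$ instead of being multiplied by it. Indeed, replacing $(V,\eps)$ by $(\lambda V,\lambda\eps)$ only speeds up time by the factor $\lambda$. It changes neither $F$ nor the law of $\alpha T_{x\to B}$, so $\log\eps$ and $\log\alpha$ must enter through $\log(\eps/\alpha)$. The sign in~\eqref{eq:main} also agrees with~\cite[Theorem~2]{B15}.
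\end{rem}

It is further stated in~\cite{CGLM} that $x$ may be sent to $A$ before $\eps$ is sent to $0$. We prove this as well.

\begin{cor}\label{cor:A}
For each $\eps>0$, as $x\downarrow A$, the time $T_{x\to B}$ converges in law to a finite random variable $T_{A\to B}$. With this definition, \eqref{eq:main} also holds for $x=A$.
\end{cor}

\begin{ex}
If $V(y)=\alpha(y^4/4-y^2/2)$, then $F(s)=-\frac12\log(1-s^2)$. Hence, for $0<B<1$ and $A=-B$,
\[
\alpha T_{A\to B}+\log\eps\xrightarrow[\eps\to0]{\cL}\log\frac{\alpha B^2}{1-B^2}+G .
\]
\end{ex}

Several ideas in the proof are borrowed. From Bakhtin~\cite{B15}, the closest earlier work, we take the plan of replacing $\{T_B<T_A\}$ by a tail event for a single random variable, and of reading the Gumbel law from the overshoot. The process with reversed drift used below is the Siegmund dual~\cite{S} of $X$. Couplings of a diffusion and its dual through time reversal appear, for instance, in~\cite{M}, and unstable stationary solutions determined by the future of the noise are familiar from random dynamical systems~\cite{Arn}. Producing a second Brownian motion from reversibility is the classical argument for Burke's theorem, see~\cite{OY}. Our contribution is to observe that this construction can replace the explicit solution used by Bakhtin, and that it reduces the theorem for any potential to a deterministic statement, Proposition~\ref{prop:det}.

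Section~\ref{sec:tools} sets up the notation and states the two classical facts. Section~\ref{sec:OU}, which is only an illustration, shows the mechanism in the quadratic case. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof} and Corollary~\ref{cor:A} in Section~\ref{sec:boundary}.

\section{Classical tools}\label{sec:tools}

\subsection{Localization}

Both sides of~\eqref{eq:main} depend only on the restriction of $V$ to $[A,B]$. Choose a smooth function $\chi:\dR\to[0,1]$, equal to $1$ on $[A,B]$ and with compact support in $(x^*,y^*)$. Set
\[
b(y)=-\chi(y)V'(y)+(1-\chi(y))\,\alpha y,
\]
and replace $V(y)$ by $-\int_0^y b$, which changes nothing on $[A,B]$. From now on $b=-V'$ on all of $\dR$. The function $b(y)/y$, extended by the value $\alpha$ at $0$, is continuous, positive, and constant outside a compact set. So there are $\kappa,K>0$ such that, for all $y$,
\begin{equation}\label{eq:b}
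b(y)/y\ge\kappa,\qquad |b'(y)|\le K,\qquad |b''(y)|\le K .
\end{equation}
In particular $-Ky^2/2\le V(y)\le-\kappa y^2/2$. Hence there is a probability measure $\mu_\eps$ with density proportional to $e^{V/\eps}$, and $\mu_\eps([A,B])\to1$ as $\eps\to0$.

For $y\ne0$, let $\Psi(y)=\log|y|+F(y)$. Then
\begin{equation}\label{eq:Psi}
\Psi'=\alpha/b,\qquad\text{and}\qquad \Psi(y)=\log|y|+o(1)\quad\text{as } y\to0 .
\end{equation}

\subsection{Exit probability and reversibility}

The scale function of~\eqref{eq:X} has derivative $e^{V/\eps}$. Therefore (see~\cite[Section~5.5]{KS})
\begin{equation}\label{eq:exit}
\dP_x(T_B<T_A)=\frac{\mu_\eps([A,x])}{\mu_\eps([A,B])}.
\end{equation}

Next, consider the equation with the opposite drift, for which $0$ is stable:
\begin{equation}\label{eq:xi}
\xi_t=\xi_0-\int_0^t b(\xi_s)\,ds+\sqrt{2\eps}\,W_t .
\end{equation}
This is the Langevin dynamics in the confining potential $-V$, and it is reversible with respect to $\mu_\eps$ (see~\cite[Section~4]{Kent}). Precisely, if $\xi_0$ has law $\mu_\eps$ and $W$ is a standard Brownian motion independent of $\xi_0$, then for every $\ell>0$,
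\begin{equation}\label{eq:rev}
(\xi_{\ell-t})_{0\le t\le \ell}\overset{\cL}{=}(\xi_t)_{0\le t\le \ell}.
\end{equation}

\section{A guiding example: the quadratic barrier}\label{sec:OU}

When $b(y)=\alpha y$, the solution of~\eqref{eq:X} started from $x$ is
\[
X_t=\xi_t+(x-\xi_0)e^{\alpha t},\qquad\text{where}\qquad
\xi_t=-\sqrt{2\eps}\int_t^\infty e^{-\alpha(s-t)}\,d\beta_s .
\]
Here $\xi$ is a stationary Ornstein--Uhlenbeck process, and $X$ escapes to $+\infty$ when $\xi_0<x$. Given this event, the Gaussian overshoot $x-\xi_0$ is close in law to $\eps E/(\alpha|x|)$, with $E$ exponential. Solving $(x-\xi_0)e^{\alpha t}=B$ leads to~\eqref{eq:main} with $F=0$. This is, in outline, the argument of~\cite{B15}.

For a general drift there is no such formula for $\xi$ in terms of $\beta$. We therefore build $\xi$ first, and recover $\beta$ from it.

\section{The general case}\label{sec:proof}

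\subsection{Building the diffusion from its dual}

Given a solution $\xi$ of~\eqref{eq:xi}, define the \emph{gap} $D$ and the path $X$ by
\begin{equation}\label{eq:D}
\dot D_t=b(\xi_t+D_t)-b(\xi_t),\qquad D_0=x-\xi_0,\qquad X_t=\xi_t+D_t .
\end{equation}
Since $b$ is Lipschitz, \eqref{eq:xi} and~\eqref{eq:D} have unique global solutions for every $\xi_0\in\dR$ and every continuous path $W$ with $W_0=0$. In the next two lemmas, $\xi_0$ has law $\mu_\eps$ and $W$ is an independent standard Brownian motion.

\begin{lem}\label{lem:coupling}
The process $X=\xi+D$ has the law of the solution of~\eqref{eq:X} started from $x$.
\end{lem}

\begin{proof}
Define $\beta$ by $\sqrt{2\eps}\,\beta_t=\xi_t-\xi_0-\int_0^t b(\xi_s)\,ds$. By~\eqref{eq:D},
\[
X_t=x+\int_0^t b(X_s)\,ds+\sqrt{2\eps}\,\beta_t .
\]
This equation determines $X$ as a continuous function of the path $\beta$. So it is enough to show that $\beta$ has the law of a Brownian motion. Fix $\ell>0$ and write $\hat\xi_t=\xi_{\ell-t}$. For $0\le t\le\ell$,
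\[
\sqrt{2\eps}\,(\beta_{\ell-t}-\beta_\ell)=\hat\xi_t-\hat\xi_0+\int_0^t b(\hat\xi_s)\,ds .
\]
With $\xi$ in place of $\hat\xi$, the right-hand side would be $\sqrt{2\eps}\,W_t$. By~\eqref{eq:rev}, the process $(\beta_{\ell-t}-\beta_\ell)_{0\le t\le\ell}$ is thus a Brownian motion, and so is its time reversal $(\beta_t)_{0\le t\le\ell}$.
\end{proof}

\subsection{The initial gap is exponential}

\begin{lem}\label{lem:gap}
Given $\{\xi_0<x\}$, the variable $V'(x)D_0/\eps$ converges in law, as $\eps\to0$, to an exponential variable with mean $1$.
\end{lem}

\begin{proof}
The conditional density of $D_0/\eps$ at $u>0$ is proportional to
\[
\exp\bigl((V(x-\eps u)-V(x))/\eps\bigr).
\]
This tends to $e^{-V'(x)u}$. It is at most $e^{-\kappa|x|u}$, because $V'\ge\kappa|x|$ on $(-\infty,x]$ by~\eqref{eq:b}. The claim follows by dominated convergence.
\end{proof}

\subsection{The growth of the gap}

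The next statement involves no probability. In it, $\eps$ tends to $0$ along a sequence.

\begin{prop}\label{prop:det}
Fix a continuous function $W$ with $W_0=0$ and $\sup_{t\ge0}|W_t|/(1+t)<\infty$. Let $D_0=D_0(\eps)>0$ satisfy $V'(x)D_0/\eps\to E\in(0,\infty)$. Define $\xi$, $D$ and $X$ by~\eqref{eq:xi} and~\eqref{eq:D}, with $\xi_0=x-D_0$. Then the hitting times of $X$ satisfy $T_B<T_A$ for $\eps$ small enough, and
\[
\alpha T_B+\log\eps\xrightarrow[\eps\to0]{}\Psi(x)+\Psi(B)+\log\alpha-\log E .
\]
\end{prop}

\begin{proof}
The letter $C$ stands for constants that depend on neither $\eps$ nor $t$. Let $z$ solve $\dot z=-b(z)$ with $z_0=x$; it is negative and increases to $0$. By Gronwall's lemma, $\xi\to z$ uniformly on bounded time intervals. Since $|\dot D|\le K|D|$, we have $0<D_t\le D_0e^{Kt}$. Hence $D\to0$ and $X\to z$, again uniformly on bounded intervals. It follows that
\[
\tau:=\min(T_B,\eps^{-1/6})\xrightarrow[\eps\to0]{}\infty .
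\]

\noindent\textbf{Step 1: the path $\xi$ settles near $0$.}
Put $w=\sqrt{2\eps}\,W$ and $k_t=b(\xi_t)/\xi_t\ge\kappa$. Equation~\eqref{eq:xi} reads $(\xi-w)'=-k(\xi-w)-kw$, so that
\[
\xi_t=\xi_0\,e^{-\int_0^tk}+w_t-\int_0^tk_s\,e^{-\int_s^tk}\,w_s\,ds .
\]
As $\int_0^tk_se^{-\int_s^tk}\,ds\le1$, we get $|\xi_t|\le|\xi_0|e^{-\kappa t}+C\sqrt\eps\,(1+t)$. If $\eps\le1$ and $t\le\eps^{-1/6}$, then $\sqrt\eps\,(1+t)$ is at most $2\eps^{1/3}$, and also at most $8(1+t)^{-2}$. Moreover $|\xi_0|\to|x|<|A|$. So, for $\eps$ small enough,
\begin{equation}\label{eq:bound}
X_t>\xi_t>A\qquad\text{and}\qquad|\xi_t|\le\frac{C}{(1+t)^2}\qquad\text{for all }t\le\tau .
\end{equation}

\noindent\textbf{Step 2: $\Psi(D_t)$ grows almost linearly.}
By~\eqref{eq:Psi} and~\eqref{eq:D}, we have $\frac{d}{dt}\Psi(D_t)=\alpha+r_t$, where
\[
r_t=\alpha\,\frac{b(\xi_t+D_t)-b(\xi_t)-b(D_t)}{b(D_t)}
=\frac{\alpha D_t}{b(D_t)}\int_0^1\bigl(b'(\xi_t+uD_t)-b'(uD_t)\bigr)\,du .
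\]
The last expression shows that $r_t\to b'(z_t)-\alpha$ for each fixed $t$. It also shows that $|r_t|\le\alpha K|\xi_t|/\kappa$, whatever the size of $D_t$. By~\eqref{eq:bound} and dominated convergence,
\begin{align*}
\Psi(D_\tau)-\Psi(D_0)-\alpha\tau\xrightarrow[\eps\to0]{}\int_0^\infty\bigl(b'(z_t)-\alpha\bigr)\,dt
&=\Bigl[\Psi(z_t)-\log|b(z_t)|\Bigr]_{t=0}^{t=\infty}\\
&=-\log\alpha-\Psi(x)+\log V'(x),
\end{align*}
where both equalities come from~\eqref{eq:Psi}. Since $\Psi(D_0)=\log(\eps E/V'(x))+o(1)$, this gives
\begin{equation}\label{eq:tau}
\alpha\tau+\log\eps=\Psi(x)+\Psi(D_\tau)+\log\alpha-\log E+o(1).
\end{equation}

\noindent\textbf{Step 3: $\tau$ is the hitting time.}
By~\eqref{eq:bound}, $\xi_\tau\to0$, so $D_\tau=X_\tau-\xi_\tau\le B+o(1)$. As $\Psi$ increases on $(0,\infty)$, \eqref{eq:tau} yields $\alpha\tau\le\log(1/\eps)+C$. For small $\eps$ we thus have $\tau<\eps^{-1/6}$, and therefore $\tau=T_B$. Then $T_B<T_A$ by~\eqref{eq:bound}, and $D_\tau=B-\xi_\tau\to B$. Inserting this into~\eqref{eq:tau} gives the announced limit.
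\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Construct $X$ as in Lemma~\ref{lem:coupling}, and consider the events
\[
R=\{T_B<T_A\},\qquad S=\{\xi_0<x\}.
\]
Given $S$, the process $W$ is still a Brownian motion independent of $D_0$. Take any sequence $\eps\to0$. By Lemma~\ref{lem:gap} and Skorokhod's representation theorem, the conditional laws of $(D_0,W)$ given $S$ can be realized on one probability space, with the same $W$ for all $\eps$, in such a way that $V'(x)D_0/\eps$ converges almost surely to an exponential variable $E$ with mean $1$. Since $W_t/t\to0$ almost surely as $t\to\infty$, Proposition~\ref{prop:det} applies to almost every outcome. Hence $\dP(R\mid S)\to1$ and, given $S$,
\begin{equation}\label{eq:S}
\alpha T_B+\log\eps\xrightarrow[\eps\to0]{\cL}\Psi(x)+\Psi(B)+\log\alpha+G .
\end{equation}

It remains to replace $S$ by $R$. By~\eqref{eq:exit}, $\dP(S)\ge\mu_\eps([A,x])=\dP(R)\,\mu_\eps([A,B])$, so that
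\[
\dP(S\mid R)=\dP(R\mid S)\,\frac{\dP(S)}{\dP(R)}\ge\dP(R\mid S)\,\mu_\eps([A,B])\xrightarrow[\eps\to0]{}1 .
\]
Thus $\dP(\,\cdot\mid R)$ and $\dP(\,\cdot\mid S)$ are both at total variation distance $o(1)$ from $\dP(\,\cdot\mid R\cap S)$. Consequently \eqref{eq:S} also holds given $R$. By the definition of $\Psi$, this is~\eqref{eq:main}.
\end{proof}

\section{Paths starting from the boundary}\label{sec:boundary}

To exchange the limits in $x$ and $\eps$, we check that a reactive path moves away from $A$ quickly, uniformly in $\eps$.

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Let $X$ solve~\eqref{eq:X}. For $A<x<y<0$, let $T_{x\to y}$ be distributed as $T_y$ under $\dP_x(\,\cdot\mid T_y<T_A)$. The strong Markov property at $T_y$ gives
\begin{equation}\label{eq:sum}
T_{x\to B}\overset{\cL}{=}T_{x\to y}+T_{y\to B},
\end{equation}
with independent summands. Let $m$ and $M$ be the minimum and the maximum of $V'$ on $[A,y]$, and take $y$ so close to $A$ that $2m-M\ge c:=V'(A)/2>0$. The function $h(u)=\int_A^ue^{V(s)/\eps}\,ds$ satisfies $\eps h''=V'h'$ and, for $u\in[A,y]$,
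\[
m\,h(u)\le\int_A^uV'(s)\,e^{V(s)/\eps}\,ds\le\eps h'(u).
\]
By It\^o's formula, the drift of $(X_t-ct)h(X_t)$ is $(2\eps h'-V'h-ch)(X_t)$. It is nonnegative up to the integrable time $\min(T_A,T_y)$. Since $h(A)=0$ and $\dP_x(T_y<T_A)=h(x)/h(y)$, optional stopping gives $x\,h(x)\le(y-c\,\dE T_{x\to y})\,h(x)$. Hence
\begin{equation}\label{eq:mean}
\dE T_{x\to y}\le(y-A)/c\qquad\text{for all }x\in(A,y)\text{ and all }\eps>0 .
\end{equation}

Fix $\eps$. By~\eqref{eq:sum}, the laws of $T_{x\to B}$ increase stochastically as $x\downarrow A$, and by~\eqref{eq:mean} they are tight. They therefore converge to the law of a finite variable $T_{A\to B}$. For every bounded $1$-Lipschitz function $\varphi$, \eqref{eq:sum} and~\eqref{eq:mean} imply
\[
\Bigl|\dE\varphi\bigl(T_{A\to B}+\tfrac1\alpha\log\eps\bigr)-\dE\varphi\bigl(T_{y\to B}+\tfrac1\alpha\log\eps\bigr)\Bigr|\le\frac{y-A}{c}.
\]
Let $\eps\to0$, using Theorem~\ref{th:main} at the point $y$. Then let $y\downarrow A$, using the continuity of $\Psi$ at $A$.
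\end{proof}

\end{document}
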